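\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\h}{\mathfrak{h}}

\begin{document}

\title[Vertex supports and the LCS formula]%
{Vertex supports and the LCS formula\\ for graphic arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lima-Filho and Schenck proved a formula, conjectured by Schenck and Suciu,
which gives the lower central series ranks of a graphic arrangement group in
terms of the numbers of cliques in the graph. We give a short proof. In the
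graded Lie ring of the group, a bracket of edge generators vanishes unless the
vertices it involves form a clique. The Lie ring is therefore additively a
direct sum over cliques, and binomial inversion of Kohno's formula for the
braid arrangement gives the ranks of the summands. The argument requires no
formality, no presentation of the group, and no gluing of graphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the complement of a complex hyperplane arrangement. Put
$\Gamma_1=\pi_1(X)$ and $\Gamma_{k+1}=[\Gamma_1,\Gamma_k]$, and write
$\phi_k$ for the rank of the lower central series (LCS) quotient
$\Gamma_k/\Gamma_{k+1}$. An \emph{LCS formula} is a closed expression for
$\prod_{k\ge1}(1-t^k)^{\phi_k}$. The first one was found by Kohno \cite{K85}:
for the braid arrangement in $\C^n$, $n\ge1$,
\begin{equation}\label{eq:kohno}
\prod_{k\ge1}(1-t^k)^{\phi_k}=\prod_{j=1}^{n-1}(1-jt).
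\end{equation}
Falk and Randell \cite{FR} gave a group-theoretic proof, which also shows that
the LCS quotients of the pure braid group are free abelian.

\begin{defn}
For a simple graph $G$ with vertex set $V=\{1,\ldots,\ell\}$, set
\[
X_G=\{z\in\C^V \mid z_i\ne z_j \text{ for every edge } \{i,j\}\},
\qquad
U_G(t)=\prod_{k\ge1}(1-t^k)^{\phi_k(G)},
\]
where the $\phi_k(G)$ are the LCS ranks of $\pi_1(X_G)$. A clique is a
nonempty set of pairwise adjacent vertices, and $\kappa_s$ is the number of
cliques of size $s+1$.
\end{defn}

Thus \eqref{eq:kohno} computes $U_{K_n}(t)$. Our aim is a short proof of the
following theorem of Lima-Filho and Schenck \cite{LFS}, which settled a
conjecture of Schenck and Suciu \cite{SS02}.

\begin{thm}[Graphic LCS formula]\label{thm:main}
Every simple graph $G$ on $\ell$ vertices satisfies
\begin{equation}\label{eq:main}
U_G(t)=\prod_{j=1}^{\ell-1}(1-jt)^{\sum_{s=j}^{\ell-1}(-1)^{s-j}\binom{s}{j}\kappa_s}.
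\end{equation}
\end{thm}

\begin{example}
The proof shows that each clique contributes a factor to $U_G(t)$ which depends
only on its size. An edge, a triangle and a $K_4$ contribute
\[
1-t,\qquad \frac{1-2t}{(1-t)^2},\qquad \frac{(1-t)^3(1-3t)}{(1-2t)^3}
\]
respectively. If $G$ is $K_6$ with two disjoint edges removed, these factors
occur $13$, $12$ and $4$ times, and there are no larger cliques. Hence
$U_G(t)=(1-t)(1-3t)^4$.
\end{example}

\subsection{Earlier proofs}
The proof in \cite{LFS} begins with Kohno's theorem \cite{K83}, which uses
rational homotopy theory to pass from the group to its holonomy Lie algebra.
It then shows that certain gluings of graphs give pull-back diagrams of Lie
algebras, and inducts on the graph down to \eqref{eq:kohno}; see also
\cite{Lo}. Recently Koberda and Suciu \cite{KS} gave a second proof, valid over
$\Z$. Using a bundle of configuration spaces and a lemma on quotients of
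semidirect products, they express $\pi_1(X_G)$ as a fiber product for each pair
of nonadjacent vertices. They then show that the underlying semidirect product
is almost direct, so that the results of \cite{FR} apply. Their fiber product
theorem has many other consequences, such as residual finiteness.

The proof below also works over $\Z$, but needs neither Kohno's comparison
theorem nor a fiber product, and there is no induction on the graph. Apart
from the textbook facts in \S\ref{sec:background}, it quotes only
\eqref{eq:kohno}, as \cite{LFS} does. The main point is
Lemma~\ref{lem:vanish}, which follows directly from the quadratic relations.

Several ingredients have precedents. Retractions onto subgraphs are used in
\cite{LFS} and by Cohen and Falk \cite{CF}. The ideal $N_u$ in the proof of
Lemma~\ref{lem:vanish} is a special case of the kernels studied in
\cite[\S2]{LFS}. The identity $[N_u,N_v]=0$ has a counterpart for groups in
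\cite[Corollary 5.1]{KS}, where it is deduced from the fiber product theorem.
Our summands are the Brunnian parts of the pure braid Lie rings, and the
splitting and inversion for complete graphs go back to Li, Vershinin and Wu
\cite{LVW}. For graphs with no $K_4$, a direct sum decomposition is due to
Papadima and Suciu \cite{PS}.

\subsection{The graded Lie ring}\label{sec:background}
The group commutator makes
\[
L_G=\bigoplus_{k\ge1}\Gamma_k/\Gamma_{k+1},\qquad \Gamma_1=\pi_1(X_G),
\]
a graded Lie ring, generated by its degree one part $H_1(X_G,\Z)$; see
\cite[Chapter 5]{MKS}. A continuous map $X_G\to X_{G'}$ induces a homomorphism
$L_G\to L_{G'}$ of graded Lie rings. Base points do not matter, since inner
automorphisms act trivially on $L_G$.

The group $H_1(X_G,\Z)$ is free abelian, with one basis element
$x_e=x_{ij}=x_{ji}$ for each edge $e=\{i,j\}$. The coefficient of $x_{ij}$ in
the class of a loop is the winding number of $z_i-z_j$ along it; see
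\cite[Chapter 5]{OT}. We set $x_{ij}=0$ when $i$ and $j$ are not adjacent.

\section{Splitting $L_G$ over cliques}\label{sec:split}

In this section we sort the brackets in $L_G$ by the vertices they involve.
For nonempty $S\subseteq V$, let $G_S$ be the subgraph induced on $S$.

\begin{lem}\label{lem:retract}
There are homomorphisms of graded Lie rings
\[
L_{G_S}\xrightarrow{\ \iota_S\ }L_G\xrightarrow{\ \rho_S\ }L_{G_S}
\]
such that both send $x_e$ to $x_e$ for $e\subseteq S$, and $\rho_S(x_e)=0$ for
$e\not\subseteq S$. In particular $\rho_S\iota_S$ is the identity, so
$\iota_S$ is injective.
\end{lem}

\begin{proof}
Forgetting the coordinates outside $S$ induces $\rho_S$. To get $\iota_S$,
extend $z\in X_{G_S}$ by putting $z_v=v+\sum_{i\in S}|z_i|$ for $v\notin S$.
For $e=\{i,j\}\not\subseteq S$, the real part of $z_i-z_j$ never vanishes. So
the extended point lies in $X_G$, and $z_i-z_j$ has winding number zero along
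every extended loop.
\end{proof}

\begin{lem}\label{lem:rel}
For distinct vertices $i,j,p,q$, adjacent or not, $L_G$ satisfies the
infinitesimal braid relations
\begin{equation}\label{eq:rel}
[x_{ij},x_{ip}+x_{jp}]=0,\qquad [x_{ij},x_{pq}]=0.
\end{equation}
\end{lem}

\begin{proof}
The unit circle acts on $X_{G_S}$ by scalar multiplication. The orbit of the
base point is central in $\pi_1(X_{G_S})$, because the orbit of any loop is a
map from a torus. Its homology class is $\sum_{e\subseteq S}x_e$. Applying
$\iota_S$, we see that $x_{ij}$ commutes with $\sum_{e\subseteq S}x_e$ in
$L_G$ whenever $i,j\in S$. Taking $S=\{i,j,p\}$ gives the first relation.
Taking $S=\{i,j,p,q\}$ and subtracting the first relation for $p$ and for $q$
gives the second.
\end{proof}

\begin{defn}
A bracket is an expression
$[x_{e_k},[\ldots,[x_{e_2},x_{e_1}]\ldots]]$, where $k\ge1$ and the $e_i$ are
edges. Its support is the set of vertices $e_1\cup\cdots\cup e_k$. Let $L_G^S$
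be the graded subgroup of $L_G$ spanned by the brackets with support exactly
$S$.
\end{defn}

\begin{lem}\label{lem:vanish}
A bracket whose support contains two nonadjacent vertices $u\ne v$ is zero in
$L_G$.
\end{lem}

\begin{proof}
Let $N_u$ be the Lie subring generated by the $x_{ui}$, and define $N_v$
likewise. We first show that $N_u$ is an ideal. The $x_e$ generate $L_G$ and
act by derivations, so it is enough to check that $[x_e,x_{ui}]\in N_u$. This
is clear if $u\in e$, and the bracket is zero if $e$ is disjoint from
$\{u,i\}$. Otherwise $e=\{i,j\}$ with $j\ne u$, and \eqref{eq:rel} gives
$[x_{ij},x_{ui}]=[x_{ui},x_{uj}]\in N_u$. By symmetry $N_v$ is an ideal too.

Next, $[N_u,N_v]=0$. Indeed, two edges $\{u,i\}$ and $\{v,j\}$ are disjoint
unless $i=j$, and in that case \eqref{eq:rel} gives
$[x_{ui},x_{vi}]=-[x_{ui},x_{uv}]=0$.

Now let the bracket have edges $e_1,\ldots,e_k$, and take the least $m$ for
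which $e_1\cup\cdots\cup e_m$ contains both $u$ and $v$. No edge contains both,
so after possibly exchanging their names, $v\in e_m$ and
$u\in e_1\cup\cdots\cup e_{m-1}$. The inner bracket on $e_1,\ldots,e_{m-1}$
lies in the ideal $N_u$, and $x_{e_m}\in N_v$. Hence the inner bracket on
$e_1,\ldots,e_m$ is zero, and so is the whole bracket.
\end{proof}

For $s\ge0$, let $B_s\subseteq L_{K_{s+1}}$ be the span of the brackets whose
support is the whole vertex set. Note that $B_0=0$.

\begin{cor}\label{cor:split}
As graded abelian groups,
\[
L_G=\bigoplus_{S\ \mathrm{clique}}L_G^S\ \simeq\ \bigoplus_{s\ge0}B_s^{\oplus\kappa_s}.
\]
\end{cor}

\begin{proof}
Brackets span $L_G$, so by Lemma~\ref{lem:vanish} the $L_G^S$ with $S$ a clique
span $L_G$. The endomorphism $\iota_T\rho_T$ is the identity on $L_G^S$ if
$S\subseteq T$, and is zero on $L_G^S$ otherwise. Suppose $\sum y_S=0$ with
$y_S\in L_G^S$ not all zero, and choose $T$ minimal with $y_T\ne0$. Applying
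$\iota_T\rho_T$ gives $y_T=0$, a contradiction. So the sum is direct. Finally,
if $S$ is a clique of size $s+1$, then $G_S\simeq K_{s+1}$, and the injection
$\iota_S$ carries $B_s$ onto $L_G^S$.
\end{proof}

\section{Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r_{s,k}$ be the rank of $B_s$ in degree $k$, and put
$W_s=\prod_{k\ge1}(1-t^k)^{r_{s,k}}$. By Corollary~\ref{cor:split}, every graph
satisfies
\begin{equation}\label{eq:product}
U_G(t)=\prod_{s\ge0}W_s^{\kappa_s}.
\end{equation}
Apply this to $K_{n+1}$ and $K_n$, and divide. Since
$\binom{n+1}{s+1}-\binom{n}{s+1}=\binom{n}{s}$, formula \eqref{eq:kohno} gives
\[
1-nt=\prod_{s=0}^{n}W_s^{\binom{n}{s}}
\]
for $n\ge1$. This also holds for $n=0$, as $W_0=1$. Binomial inversion in the
multiplicative group $1+t\Z[[t]]$ yields
\[
W_s=\prod_{j=0}^{s}(1-jt)^{(-1)^{s-j}\binom{s}{j}}.
\]
The factor with $j=0$ is $1$, and $\kappa_s=0$ for $s\ge\ell$. Substituting
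into \eqref{eq:product} gives \eqref{eq:main}.
\end{proof}

\begin{remark}
Corollary~\ref{cor:split} also recovers the integral refinements in
\cite[Theorem 1.3(ii),(iv)]{KS}. Each $B_s$ lies in $L_{K_{s+1}}$, which is free
abelian \cite{FR}, so $L_G$ is free abelian. Next, let $\h_G$ be the integral
holonomy Lie ring. It is presented by generators $x_{ij}$ subject to
\eqref{eq:rel}, with $x_{ij}=0$ for nonedges. The two terms of a triangle
relation involve the same vertices, so Lemma~\ref{lem:retract} holds for
$\h_G$, and hence so does the rest of \S\ref{sec:split}. The natural map
$\h_G\to L_G$ respects the two splittings. It is an isomorphism for complete
graphs (see \cite[Example 2.3.5]{Co}), and therefore for all graphs.
\end{remark}

\begin{remark}
Section~\ref{sec:split} applies unchanged to the graded Lie ring of the maximal
metabelian quotient of $\pi_1(X_G)$. So its ranks, the Chen ranks $\theta_k(G)$,
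are also linear in the $\kappa_s$, with coefficients determined by the complete
graphs. Cohen and Suciu \cite{CS} proved that
$\theta_k(K_n)=(k-1)\bigl(\binom{n}{3}+\binom{n}{4}\bigr)$ for $k\ge3$. It
follows that $\theta_k(G)=(k-1)(\kappa_2+\kappa_3)$ for every $G$ and every
$k\ge3$. This is a formula of Schenck and Suciu \cite{SS06}; see also
\cite[Corollary 9.15]{AFRS}.
\end{remark}

\end{document}
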